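\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ran}{\mathrm{ran\,}}
\newcommand{\set}[2]{\left\{{#1}\mid{#2}\right\}}
\newcommand{\proof}{\noindent{\sl Proof.}\hspace{5pt}}
\newcommand{\qed}{\hfill $\Box$ \bigskip}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\sc Remark}

\numberwithin{equation}{section}

\title{Holomorphic vector bundles on infinite dimensional Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

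\begin{document}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\maketitle

\section*{Introduction}

Much of the interest in infinite dimensional Grassmannians comes from a single holomorphic line bundle, the determinant bundle. The sections of its dual give the tau functions of soliton equations and the basic representations of loop groups (see \cite{sw85,ps86}). Each operator ideal $J$ has its own Grassmannian $X_J$, formed by the closed subspaces of a Hilbert space whose projector differs from a fixed one by an element of $J$. Hilbert--Schmidt operators are used in \cite{ps86}, other Schatten ideals in \cite{mr88}, and compact operators in \cite{am}, where Abbondandolo and Majer derive the determinant bundle from a bundle over the space of Fredholm pairs. As they point out, homotopy theory does not distinguish the compact case from the Hilbert--Schmidt one.

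Our aim is to find out which other holomorphic vector bundles of finite rank these manifolds carry. The known results suggest that there should be none, apart from sums of powers of the determinant bundle. This is so for the direct limit of projective spaces, by the theorem of Barth, Van de Ven, Tyurin and Sato \cite{bv74,tyu76,sat77}, for the direct limit of the Grassmannians of $n$-planes in $\C^{2n}$, by Donin and Penkov \cite{dp03}, and for the projective space of a Hilbert space, by Lempert \cite{lem98}. Moreover, the determinant bundle generates the Picard group of the algebraic Sato Grassmannian \cite{pla98}. On the other hand, the loop space of the Riemann sphere has an infinite dimensional Picard group \cite{zha03,lz04}. We know of no previous computation of the Picard group of any $X_J$. Here we treat all the Banach ideals $J$ in which the operators of finite rank are dense, and we obtain the following results.

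\medskip

We classify the topologically trivial holomorphic bundles on $X_J$. Their category is equivalent to a purely local one, that of germs at $0\in J$ of flat connections defined only in the trace class directions (Theorem \ref{germs}). An arbitrary bundle has a canonical filtration whose quotients are bundles of this kind, twisted by powers of the determinant bundle (Theorem \ref{filt}). This determines the Picard group. It also shows that the determinant bundle is not unique: the ones defined by two complements of the base point are isomorphic exactly when the complements differ by an element of the dual ideal (Theorem \ref{dets}).

\medskip

We prove that \emph{every bundle on $X_J$ is a sum of line bundles if and only if $J$ is the trace class}, in which case the summands are powers of the determinant bundle (Theorem \ref{split}). For every other ideal, the finite dimensional representations of any finitely generated Lie algebra form a full subcategory of the bundles on $X_J$ (Theorem \ref{wild}). In particular, the Grassmannians of \cite{ps86} and \cite{am} carry bundles of every rank which have no proper non-zero subbundle, although they are trivial on all the finite dimensional sub-Grassmannians.

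\medskip

We decide when the vanishing theorem of Kodaira and Bott survives in degree one. If $\OO(1)$ is the dual of the determinant bundle, then $H^1(X_J,\OO(k))$ vanishes if and only if $k<0$ or $J$ is the trace class (Theorem \ref{h1}). Thus on the Hilbert--Schmidt Grassmannian vanishing fails for every positive power. We do not compute the cohomology in higher degrees.

\medskip

We show that on the Grassmannian of all the subspaces of infinite dimension and codimension every holomorphic bundle of finite rank is trivial (Theorem \ref{kuiper}). This is a holomorphic counterpart of the contractibility of that space.

\medskip

Restricting a bundle to projective lines is the classical method of \cite{tyu76,sat77,pt15}, and differentiating its trivializations along lines to get a connection is the idea of Ward's correspondence \cite{war77}. The trace class enters because lines are tangent to operators of rank one, so that a bound along all lines is a bound in the trace norm. Two auxiliary results are proved in the appendices. The first concerns sections depending on a Banach parameter. The second is an inequality in the group algebra of the symmetric group, on which the splitting theorem rests.

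\section{The Grassmannian of an operator ideal}
\label{prel}

All vector bundles have finite rank. Bundles, subbundles, sections and morphisms are holomorphic, unless we say otherwise.

Let $K=\ell^2$ be the complex Hilbert space, and identify $\C^n$ with the span of the first $n$ basis vectors. The algebra $M_n$ of $n\times n$ matrices is then contained in the algebra $\LL(K)$ of bounded operators, and we set $M_\infty=\bigcup_n M_n$. If $u\in K$ and $v\in K^*$, then $u\otimes v$ is the operator $x\mapsto v(x)u$.

\paragraph{Ideals.}
By an \emph{ideal} we mean a two-sided ideal $J\subset\LL(K)$, endowed with a complete norm such that
\[
\|SAT\|_J\leq\|S\|\,\|A\|_J\,\|T\|,\qquad \|u\otimes v\|_J=\|u\|\,\|v\|,
\]
in which $M_\infty$ is dense. Examples are the Schatten ideals $\LL_p$, $1\leq p<\infty$, and the ideal $\LL_c$ of compact operators. One always has $\LL_1\subset J\subset\LL_c$ and $\|A\|\leq\|A\|_J\leq\|A\|_1$. Let $\nu(n)$ be the $J$-norm of an orthogonal projector of rank $n$.

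\begin{lem}
\label{nu}
If $P$ is an orthogonal projector of rank $n$, then $|\tr(PA)|\leq n\,\nu(n)^{-1}\|A\|_J$. If $J\neq\LL_1$, then $\inf_n\nu(n)/n=0$.
\end{lem}

\proof
The average of the conjugates of $PAP$ by the unitary group of $\ran P$ is $n^{-1}\tr(PA)P$, which gives the inequality. If $\nu(n)\geq cn$ for all $n$, with $c>0$, we apply it to $A=|R|$ and find $c\|R\|_1\leq\|R\|_J$ for every $R$ of finite rank. Hence $J=\LL_1$.
\qed

\paragraph{Charts.}
Let $H=K\oplus K$, with summands $H_+$ and $H_-$. The space $X_J$ consists of the closed subspaces $W\subset H$ such that the four blocks of $P_W-P_{H_+}$ belong to $J$ and the projection $W\rightarrow H_+$ has index zero. For $J=\LL_c$ this is the space $\Gr_{\mathrm{c},0}(H_+,H)$ of \cite{am}, and for $J=\LL_2$ it is the component of $H_+$ in the Grassmannian of \cite{ps86}. We write $[A]$ for the graph of $A\in J$. The graphs form the open dense \emph{big cell} $U$, which we often identify with $J$.

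Let $\Gamma$ be the group of the invertible operators
\[
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad a-I,\ b,\ c,\ d-I\in M_\infty .
\]
The sets $U_\gamma=\gamma U$ cover $X_J$. Indeed, if the projection $W\rightarrow H_+$ has a kernel of dimension $m$, choose $m$ coordinates of $H_-$ which separate the points of the kernel and $m$ basis vectors of $H_+$ which span a complement of the range; then $W\in U_\gamma$ for a permutation $\gamma$ exchanging these two sets. The coordinates $x_\gamma:U_\gamma\rightarrow J$, $\gamma[A]\mapsto A$, make $X_J$ a connected metrizable complex manifold. We have $\gamma[A]\in U$ if and only if $\delta_\gamma(A):=\det(a+bA)\neq0$. In this case $\gamma[A]=[A']$, where $A'=(c+dA)(a+bA)^{-1}$, so that
\[
A'-A=\bigl(c+(d-I)A-A(a-I)-AbA\bigr)(a+bA)^{-1}.
\]
By Cramer's rule $\delta_\gamma(A)(a+bA)^{-1}$ is an entire function of $A$. This proves the following fact.

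\begin{lem}
\label{charts}
\begin{enumerate}
\item The difference $x_\gamma-x_{\gamma'}$ is a holomorphic map $U_\gamma\cap U_{\gamma'}\rightarrow\LL_1$, whose values have finite rank.
\item The map $\delta_\gamma(x_\gamma)\,(x_I-x_\gamma)$ extends from $U\cap U_\gamma$ to a holomorphic map $U_\gamma\rightarrow\LL_1$.
\end{enumerate}
\end{lem}

The operators $\tau_S(x,y)=(x,y+Sx)$, $S\in J$, define a holomorphic action of $J$ on $X_J$, and $\tau_S[A]=[A+S]$.

\paragraph{Finite Grassmannians.}
Let $W\in X_J$, and let $V_0\subset W\subset V_1$ be closed subspaces, both different from $W$, with $\dim V_1/V_0<\infty$. The subspaces $W'$ with $V_0\subset W'\subset V_1$ and $\dim W'/V_0=\dim W/V_0$ form a compact submanifold of $X_J$, which we call a \emph{finite Grassmannian}. Two subspaces are \emph{commensurable} if their intersection has finite codimension in both. Two finite Grassmannians with commensurable points are contained in a third one. If a finite Grassmannian meets $U$, it does so in an affine space $A+F$, where $F$ is a finite dimensional space of operators of finite rank. Conversely, each such affine space lies in a finite Grassmannian.

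Let $G_n$ be the finite Grassmannian through $H_+$ with $V_0=(\C^n)^\perp\oplus0$ and $V_1=K\oplus\C^n$, and let $G_\infty=\bigcup_nG_n$. Then $G_n\cap U=M_n$ and $G_\infty\cap U_\gamma=\gamma[M_\infty]$, so $G_\infty$ is dense.

If $u,v\neq0$, the map $t\mapsto[A+t\,u\otimes v]$ extends to an isomorphism of $\PP^1$ onto a finite Grassmannian, the \emph{line} $\ell(A,u,v)$. The extension is holomorphic in $(A,u,v,t)$: if $v(y)\neq0$, its value for $t\neq0$, including $t=\infty$, is the range of the injective operator
\[
x\mapsto\tau_A\Bigl(x-\bigl(1-\tfrac1t\bigr)\tfrac{v(x)}{v(y)}\,y,\ v(x)u\Bigr).
\]

\paragraph{Determinant bundles.}
The closed complements of $H_+$ are the spaces $Z_B=\set{(By,y)}{y\in K}$, $B\in\LL(K)$. For $W\in X_J$ the pair $(W,Z_B)$ is Fredholm of index zero. Pulling back the determinant bundle of Fredholm pairs, we get a line bundle $D_B$ on $X_J$ with fiber
\[
\Det(W\cap Z_B)\otimes\Det\bigl(H/(W+Z_B)\bigr)^* .
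\]
We recall its standard properties (see \cite{qui85,ps86,am}). On a finite Grassmannian, $D_B$ is the top exterior power of the tautological bundle. The dual $D_B^*$ has a canonical section $e_B$, which vanishes exactly where $W\cap Z_B\neq0$. We set $\OO(1)=D_0^*$, $\OO(k)=\OO(1)^{\otimes k}$ and $e=e_0$. The section $e$ has no zeros on $U$, and on $U_\gamma$ it is the product of $\delta_\gamma(x_\gamma)$ and a frame. The sections of $\OO(k)$ over a line are $p(t)e^k$, with $p$ a polynomial of degree at most $k$. Those of $\OO(1)$ over $G_n$ are $p(A)e$, with $p$ a linear combination of minors of $A$, including the constant $1$.

\section{Restriction to finite Grassmannians}

Our starting point is the following theorem of Donin and Penkov \cite{dp03} (see also \cite{pt15}). A \emph{standard extension} of Grassmannians is an embedding $Y\mapsto Y\oplus Y'$, where the ambient space is enlarged by a direct summand and $Y'$ is a fixed subspace of that summand.

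\begin{thm}
\label{dp}
Consider a chain of standard extensions of the Grassmannians of $k_m$-planes in $\C^{n_m}$, where $k_m$ and $n_m-k_m$ tend to infinity. If $E_m$ are bundles of rank $r$ on them, each being the restriction of the next, then there are integers $a_1,\dots,a_r$ such that $E_m\cong\OO(a_1)\oplus\dots\oplus\OO(a_r)$ for all $m$.
\end{thm}

\begin{lem}
\label{type}
For every bundle $E$ of rank $r$ on $X_J$ there are integers $a_1,\dots,a_r$ such that $E|_G\cong\bigoplus_i\OO(a_i)$ for every finite Grassmannian $G$.
\end{lem}

\proof
Each $G$ begins a chain as in Theorem \ref{dp}, so $E|_G$ splits. The integers can be read on any line in $G$, so they depend only on the commensurability class of the points of $G$. They are also determined by the total Chern class $\prod_i(1+a_ih)$ of $E$ on a linear $\PP^r$ contained in that class. The class of $\gamma[A]$ contains $\tau_AG_r$, and the maps $\tau_{tA}:G_r\rightarrow X_J$, $0\leq t\leq1$, are homotopic. Since $G_r$ contains a linear $\PP^r$, all the classes give the same integers.
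\qed

We call $(a_1,\dots,a_r)$ the \emph{type} of $E$. By its description through Chern classes, a topologically trivial bundle has type zero, and the type of an extension is obtained by joining the types of the subbundle and of the quotient.

\begin{thm}
\label{filt}
Every bundle $E$ on $X_J$ has a canonical finite filtration by subbundles $E^{k+1}\subset E^k$, $k\in\Z$, such that $E^k/E^{k+1}\cong\OO(k)\otimes F_k$, with $F_k$ of type zero.
\end{thm}

\proof
On a finite Grassmannian $G$ there is no non-zero morphism $\OO(a)\rightarrow\OO(b)$ for $a>b$. So the subbundle $\bigoplus_{a_i\geq k}\OO(a_i)$ of $E|_G$ does not depend on the splitting, and it is compatible with inclusions of finite Grassmannians. It defines a subspace $E^k_W\subset E_W$ of constant dimension. For $W=\gamma[A]$, the space $E^k_W\otimes\OO(-k)_W$ is spanned by the values at $W$ of the sections of $E\otimes\OO(-k)$ over $\gamma\ell(A,u,v)$, with $u,v$ fixed. By Lemma \ref{type} and Proposition \ref{family}, these sections locally have a basis which is holomorphic in $A$. Hence $E^k$ is a subbundle. The type of the quotients is clear.
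\qed

\paragraph{Extension of sections.}
A section which is given on all the $G_n$ needs to be controlled at one point only.

\begin{lem}
\label{extend}
Let $E$ be a bundle on $X_J$, and let $s$ be a set-theoretic section over $G_\infty$ which is holomorphic on each $G_n$. Assume that there are a ball $\Omega\subset J$ centered at $0$ and a section $s'$ over $\Omega$ such that $s=s'$ on $\Omega\cap M_\infty$. Then $s$ extends to a section over $X_J$.
\end{lem}

\proof
Since $G_\infty$ is dense, it is enough to extend $s$ near a given point $\gamma[A_0]$. Set $g_S=\gamma\tau_S\gamma^{-1}$. Choose $A_1\in M_\infty$ so close to $A_0$ that $g_{S_0}H_+\in\Omega$, where $S_0=A_0-A_1$, and choose $n$ such that $W_1:=\gamma[A_1]\in G_n$.

By Lemma \ref{type} and Proposition \ref{family}, the spaces $H^0(G_n,g_S^*E)$ have a basis which depends holomorphically on $S$ near $S_0$. The set $G_n\cap g_{S_0}^{-1}\Omega$ is open in $G_n$ and not empty, so it contains points $y_1,\dots,y_l$ such that evaluation at these points is injective on $H^0(G_n,g_{S_0}^*E)$. For $S$ near $S_0$ the evaluation map has a left inverse which is holomorphic in $S$. Applying it to the vectors $s'(g_Sy_i)$, we obtain a holomorphic family $\sigma_S\in H^0(G_n,g_S^*E)$.

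If $S\in M_\infty$, then $g_SG_n$ lies in some $G_{n'}$. In this case $g_S^*s$ is a section over $G_n$ with the values $s'(g_Sy_i)$, so it coincides with $\sigma_S$. Since $g_{A-A_1}W_1=\gamma[A]$, the map $\gamma[A]\mapsto\sigma_{A-A_1}(W_1)$ is the required extension.
\qed

\section{Flat germs and the Picard group}

We denote by $\partial_R$ the derivative in the direction $R$.

\begin{defn}
A {\em flat germ} of rank $r$ is a germ at $0\in J$ of a holomorphic map $A\mapsto\omega_A\in\LL(\LL_1,\mathfrak{gl}_r)$ such that
\begin{equation}
\label{flat}
\partial_R\,\omega(R')-\partial_{R'}\,\omega(R)+[\omega(R),\omega(R')]=0,\qquad\forall R,R'\in\LL_1 .
\end{equation}
A {\em morphism} from $\omega$ to $\omega'$ is a germ at $0\in J$ of a holomorphic matrix function $h$ such that $\partial_Rh+\omega'(R)h-h\,\omega(R)=0$ for every $R\in\LL_1$.
\end{defn}

Thus $d+\omega$ is a connection over a neighborhood of $0$ in $J$ which can only be applied in trace class directions. Duals and tensor products are defined as for ordinary connections.

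\paragraph{The germ of a bundle of type zero.}
Let $E$ have type zero and rank $r$, and trivialize it over a ball $\Omega\subset J$ centered at $0$. Given $A\in\Omega$ and $R$ of finite rank, choose a finite Grassmannian $G\supset A+\C R$. A frame of the trivial bundle $E|_G$ is represented on $G\cap\Omega$ by a matrix $\Phi$, unique up to a constant factor on the right. Set
\begin{equation}
\label{omega}
\omega_A(R):=-\partial_R\Phi(A)\,\Phi(A)^{-1}.
\end{equation}
By enlarging $G$ we see that this is independent of $G$, linear in $R$, and satisfies (\ref{flat}) for $R,R'$ of finite rank.

Fix $u_0,v_0\neq0$. By Proposition \ref{family}, the frames over the lines $\ell(A,u,v)$ can be chosen to be holomorphic in $(A,u,v)$ near $(0,u_0,v_0)$. So there is $\epsilon>0$ such that $\omega_A(u\otimes v)$ is holomorphic and bounded for $\|A\|_J,\|u-u_0\|,\|v-v_0\|<\epsilon$. Now
\[
u\otimes v=(u_0+u)\otimes(v_0+v)-(u_0+u)\otimes v_0-u_0\otimes(v_0+v)+u_0\otimes v_0 .
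\]
Therefore, for all $u$ and $v$, the function $A\mapsto\omega_A(u\otimes v)$ is holomorphic for $\|A\|_J<\epsilon$ and bounded by $C\|u\|\,\|v\|$. The singular value decomposition gives $\|\omega_A(R)\|\leq C\|R\|_1$. Hence $\omega$ extends to a bounded map into $\LL(\LL_1,\mathfrak{gl}_r)$, which is holomorphic because each function $\omega(R)$ is. By continuity it is a flat germ.

This construction commutes with duals and tensor products. A morphism between bundles of type zero is a constant matrix with respect to frames over $G$, so it induces a morphism of germs.

\begin{thm}
\label{germs}
A bundle on $X_J$ has type zero if and only if it is topologically trivial. The above functor is an equivalence between the category of these bundles and the category of flat germs.
\end{thm}

\proof
The functor is faithful because $X_J$ is connected. To prove that it is full we pass to $E^*\otimes E'$, and we have to show that a section $s'$ of a bundle of type zero, which is defined on a ball $\Omega$ and satisfies $\partial_Rs'+\omega(R)s'=0$, extends to $X_J$. On each $G_n$ there is exactly one section with the value $s'(0)$ at $H_+$. These sections are compatible, and by (\ref{omega}) they agree with $s'$ on the convex sets $\Omega\cap M_n$. So Lemma \ref{extend} applies.

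Now let $\omega$ be a flat germ, defined on a ball $\Omega$. If $A,A'\in\Omega$ and $R=A'-A\in\LL_1$, let $T(A',A)$ be the value at $t=1$ of the solution of
\[
\dot Y=-\omega_{A+tR}(R)\,Y,\qquad Y(0)=I .
\]
It is holomorphic in $(A,R)\in J\times\LL_1$. The restriction of $\omega$ to the convex hull of three such points is an ordinary flat connection, so $T(A'',A')T(A',A)=T(A'',A)$.

Since $M_\infty$ is dense in $J$, the sets $O_i=\gamma[A+\Omega]$, indexed by $i=(\gamma,A)\in\Gamma\times M_\infty$, cover $X_J$. Consider the maps $y_i=x_\gamma-A:O_i\rightarrow\Omega$. By Lemma \ref{charts} (i), $y_i-y_j$ is holomorphic with values in $\LL_1$. Hence $T(y_i,y_j)$ is a holomorphic cocycle, and it defines a bundle $E$.

Let $G$ be a finite Grassmannian, and let $A_*$ be the value of some $y_j$ at some point of $G$. On $G\cap O_i$ the map $y_i-A_*$ takes values in a finite dimensional space of operators of finite rank. So the matrices $T(y_i,A_*)$ are defined and holomorphic, and they form a frame of $E|_G$. Thus $E$ has type zero. Using these frames in (\ref{omega}), with the trivialization given by $i=(I,0)$, we see that the germ of $E$ is $\omega$. This proves the equivalence.

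Finally, let $(\chi_i)$ be a continuous partition of unity subordinated to $(O_i)$, and set $y=\sum_i\chi_iy_i:X_J\rightarrow\Omega$. Each $y_i-y$ is continuous with values in $\LL_1$, so the matrices $T(y_i,y)$ form a continuous frame of $E$. Hence all the bundles of type zero are topologically trivial. The converse was observed after Lemma \ref{type}.
\qed

\paragraph{Line bundles.}
The flat germs of rank one form a vector space $\mathcal{Z}_J$, the space of germs of holomorphic maps $J\rightarrow\LL_1^*\cong\LL(K)$ which are closed as one-forms along $\LL_1$. It contains the space $\mathcal{B}_J$ of the differentials of the germs of holomorphic functions on $J$. Two elements of $\mathcal{Z}_J$ are isomorphic if and only if their difference is in $\mathcal{B}_J$. So we have:

\begin{cor}
$\mathrm{Pic}(X_J)\cong\Z\oplus\mathcal{Z}_J/\mathcal{B}_J$, where $\OO(1)$ generates the first summand.
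\end{cor}

Let $J^\times$ be the set of the $B\in\LL(K)$ such that $R\mapsto\tr(BR)$ is bounded on $M_\infty$ with respect to the norm of $J$. Thus $\LL_1^\times=\LL(K)$, $\LL_c^\times=\LL_1$, and $\LL_p^\times=\LL_{p/(p-1)}$ for $1<p<\infty$. The constant germs give an inclusion of $\LL(K)/J^\times$ into the Picard group. The determinant bundles themselves are classified by the same quotient.

\begin{thm}
\label{dets}
The bundles $D_B$ and $D_{B'}$ on $X_J$ are isomorphic if and only if $B-B'\in J^\times$.
\end{thm}

\proof
The bundle $D_B^*\otimes D_{B'}$ has type zero, and $e_B/e_{B'}$ is a frame near $0$. Let $A$ be small, let $R=u\otimes v$, and set $\beta=\tr((I-BA)^{-1}BR)$. Define $\beta'$ similarly. The section $e_B$ has one simple zero on $\ell(A,u,v)$. It lies at $t=1/\beta\in\PP^1$, since $I-B(A+tR)$ is invertible exactly when $t\beta\neq1$. So $\Phi(t)=(1-t\beta')/(1-t\beta)$ represents a frame over the line, and
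\[
\omega_A(R)=\beta'-\beta=-\tr\bigl((I-BA)^{-1}(B-B')(I-AB')^{-1}R\bigr).
\]
By linearity and continuity this holds for all $R\in\LL_1$. If $\omega\in\mathcal{B}_J$, then $\omega_0$ is continuous on $J$, that is $B-B'\in J^\times$. Conversely, in the latter case $\omega$ extends to a closed holomorphic one-form on a ball of $J$, which is exact.
\qed

\begin{rem}
The manifold $X_{\LL_c}$ does not depend on the inner product of $H$, and every $Z_B$ is the orthogonal complement of $H_+$ for some equivalent inner product. So the determinant bundle which \cite{am} associates to the orthogonal complement does depend on the inner product as a holomorphic bundle, though not as a topological one.
\end{rem}

\section{Irreducible bundles}

Theorem \ref{germs} reduces the construction of bundles to that of flat germs. We obtain these from infinite products of matrices which diverge on $J$, but so slowly that their logarithmic derivative along $\LL_1$ converges.

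\begin{thm}
\label{wild}
Let $J\neq\LL_1$, and let $\mathfrak{g}$ be a finitely generated complex Lie algebra. There is a fully faithful functor $\rho\mapsto E_\rho$ from the finite dimensional representations of $\mathfrak{g}$ to the topologically trivial bundles on $X_J$. It preserves ranks and tensor products, and the subbundles of $E_\rho$ are precisely those given by the subrepresentations of $\rho$.
\end{thm}

\proof
By Lemma \ref{nu} there are integers $n_j$ such that $j\,\nu(n_j)/n_j\leq\exp(-j^3)$, $j\geq1$. Let $P_j\in M_\infty$ be mutually orthogonal diagonal projectors of rank $n_j$, and set
\[
\lambda_j(A)=\frac{j\,\nu(n_j)}{n_j}\,\tr(P_jA),\qquad A_j=\frac{P_j}{j\,\nu(n_j)} .
\]
Then
\[
|\lambda_j(A)|\leq j\|A\|_J,\qquad|\lambda_j(R)|\leq\exp(-j^3)\|R\|_1,\qquad\lambda_i(A_j)=\delta_{ij},\qquad\|A_j\|_J=1/j .
\]
Let $(\xi_j)$ be a periodic sequence which generates $\mathfrak{g}$. Given $\rho$, set $N_j=\rho(\xi_j)$, $\mu=\max_j\|N_j\|$, $g_0=I$, and $g_j(A)=\exp(\lambda_j(A)N_j)\,g_{j-1}(A)$. Define
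\begin{equation}
\label{series}
\omega_A(R)=\sum_{j=1}^\infty\lambda_j(R)\;g_{j-1}(A)^{-1}N_j\,g_{j-1}(A).
\end{equation}
The $j$-th term has norm at most $\mu\exp(-j^3+\mu j^2\|A\|_J)\|R\|_1$, so the series converges in $\LL(\LL_1,\mathfrak{gl}_r)$, uniformly on bounded subsets of $J$. Its partial sums are the flat connections $g_j^{-1}dg_j$. Therefore $\omega$ is a flat germ. Let $E_\rho$ be the bundle built from it in the proof of Theorem \ref{germs}. The construction respects tensor products. Intertwiners give constant morphisms of germs, and invariant subspaces are preserved by the cocycle, so they give subbundles.

For $A\in M_n$ the sequence $g_j(A)$ is eventually equal to some $g(A)$, and $g^{-1}$ represents a frame of $E_\rho$ over $G_n$. Hence a morphism $h$ between the germs of $\rho$ and $\rho'$ satisfies $h(A)=g'(A)^{-1}h(0)g(A)$ for small $A\in M_\infty$. In particular, for $|t|\leq1$ and $j$ large,
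\[
h(tA_j)=\exp(-tN_j')\,h(0)\exp(tN_j).
\]
The left-hand side tends to $h(0)$, while the right-hand side is periodic in $j$. So the latter always equals $h(0)$. Thus $h(0)$ is an intertwiner, and $h$ is constant. By Theorem \ref{germs}, the functor is fully faithful.

A subbundle $F\subset E_\rho$ has type zero, because its type is a part of the type of $E_\rho$. So $F|_{G_n}$ is a constant subbundle of a trivial bundle. In particular $F$ is determined by its fiber $F_0$ at $0$, and $F_{tA_j}=\exp(-tN_j)F_0$ for $j$ large. The same argument of continuity and periodicity shows that $F_0$ is invariant.
\qed

Taking the irreducible representations of $\mathfrak{sl}_2$, we get:

\begin{cor}
\label{irr}
If $J\neq\LL_1$, then for every $r\geq1$ there is a bundle of rank $r$ on $X_J$ whose only subbundles are zero and the bundle itself.
\end{cor}

\section{The trace class Grassmannian}

If $J=\LL_1$, a flat germ is an ordinary flat connection, and $A\mapsto T(A,0)$ trivializes it. By Theorem \ref{germs}, all the bundles of type zero on $X_{\LL_1}$ are trivial. It remains to split the filtration of Theorem \ref{filt}. The difficulty is that its splittings over $G_n$ are far from unique, and we must select them with bounds independent of $n$.

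\begin{prop}
\label{vanish}
For $k\geq0$, every exact sequence $0\rightarrow\OO(k)\rightarrow E\rightarrow\OO\rightarrow0$ on $X_{\LL_1}$ splits.
\end{prop}

\proof
If $k=0$, then $E$ is trivial and the two morphisms are constant matrices. Let $k\geq1$. By a \emph{lifting} we mean a section of $E$ which is mapped to $1$. Liftings exist over every finite Grassmannian $G$, because $H^1(G,\OO(k))=0$. Fix also a lifting $s_0$ over a ball $\Omega\subset\LL_1$ centered at $0$. A lifting $s_n$ over $G_n$ has the form $s_0+fe^k$ on $\Omega\cap M_n$. The constants below depend neither on $n$ nor on $s_n$.

\medskip

\noindent{\sc Step 1.} \emph{A bound along lines.} A lifting over the line $\ell(A,u,v)$, $A\in\Omega$, is $s_0+q(t)e^k$ for small $t$, and $q$ is unique up to a polynomial of degree at most $k$. So $\Theta(A,u,v)=q^{(k+1)}(0)$ is well defined. Let $u_0$ be the first basis vector and $v_0$ the first coordinate. By Proposition \ref{family}, the liftings can be chosen to be holomorphic in $(A,u,v)$ near $(0,u_0,v_0)$. Hence $\Theta$ is bounded for $\|A\|_1,\|u-u_0\|,\|v-v_0\|<\epsilon$.

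If $A$ and $u\otimes v$ belong to $M_n$, then $\Theta(A,u,v)=\partial_{u\otimes v}^{k+1}f(A)$, a polynomial of degree at most $2k+2$ in $(u,v)$. Restricting it to the complex lines through $(u_0,v_0)$, we conclude that
\begin{equation}
\label{alonglines}
|\partial_{u\otimes v}^{k+1}f(A)|\leq C_1,\qquad\mbox{for }A,\,u\otimes v\in M_n,\quad\|A\|_1<\epsilon,\quad\|u\|,\|v\|\leq1 .
\end{equation}

\noindent{\sc Step 2.} \emph{The Taylor coefficients.} Let $f=\sum_mf_m$ be the expansion in homogeneous polynomials, let $\hat f_m$ be the symmetric $m$-linear form of $f_m$, and set
\[
\varphi_m(u_1,\dots,u_m,v_1,\dots,v_m)=\hat f_m(u_1\otimes v_1,\dots,u_m\otimes v_m).
\]
In this way the homogeneous polynomials on $M_n$ correspond to the $2m$-linear forms which are invariant under simultaneous permutations of the $u_i$ and the $v_i$. The norm of a form is its supremum on unit vectors. By the singular value decomposition,
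\begin{equation}
\label{svd}
|f_m(A)|\leq\|\varphi_m\|\,\|A\|_1^m .
\end{equation}
Let the symmetric group $\mathfrak{S}_m$ act on all the $2m$-linear forms by permuting the $u_i$ only. This action is isometric. We use the elements $\sigma_I$, $\pi_\lambda$ and $\Pi_m$ of its group algebra which are defined in Appendix \ref{symm}.

Let $m>k$ and $I=\{1,\dots,k+1\}$. The form $\sigma_I\varphi_m$ is symmetric in $(u_i)_{i\in I}$ and, separately, in $(v_i)_{i\in I}$. If we set $u_i=u$ and $v_i=v$ for $i\in I$, it becomes
\[
\hat f_m(u\otimes v,\dots,u\otimes v,\,u_{k+2}\otimes v_{k+2},\dots,u_m\otimes v_m).
\]
The part of degree $m-k-1$ of $\partial_R^{k+1}f(A)$ is $\frac{m!}{(m-k-1)!}\hat f_m(R,\dots,R,A,\dots,A)$. We estimate it by (\ref{alonglines}) and Cauchy's inequality, and then we polarize in $A$, in $u$ and in $v$. Since polarization in degree $d$ costs a factor at most $\exp(d)$, we find $\|\sigma_I\varphi_m\|\leq C_2^m$. By symmetry this holds for every $I$ with $k+1$ elements. So Proposition \ref{ineq} yields
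\begin{equation}
\label{key}
\|\varphi_m-\Pi_m\varphi_m\|\leq C_3^m .
\end{equation}
For $m\leq k$ we have $\Pi_m=1$, and the left-hand side vanishes. The same argument shows that $\varphi_m=\Pi_m\varphi_m$ for all $m$ whenever $f$ is a function for which the derivatives in (\ref{alonglines}) vanish.

\medskip

\noindent{\sc Step 3.} \emph{The choice of the liftings.} By Schur--Weyl duality, $\pi_\lambda$ projects the polynomials of degree $m$ on $M_n$ onto the summand of Cauchy's decomposition which corresponds to $\lambda$ (see \cite{fh91}). This summand is zero if $\lambda$ has more than $n$ rows. Otherwise it is an irreducible $\GL_n\times\GL_n$-module, generated by a product of $\lambda_1$ minors, one for each column of $\lambda$. Consequently the forms $\Pi_m\varphi_m$ vanish for $m>nk$, and together they define a polynomial $p$ which is a linear combination of products of $k$ minors. Thus $pe^k$ is a section of $\OO(k)$ over $G_n$. Subtracting it from $s_n$, we achieve
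\begin{equation}
\label{normal}
\Pi_m\varphi_m=0,\qquad\forall m\geq0 .
\end{equation}
By the last remark of Step 2, applied to the difference of two liftings, there is only one lifting $s_n$ over $G_n$ with this property. Condition (\ref{normal}) is preserved by restriction from $M_{n+1}$ to $M_n$. So these liftings define a section $s$ over $G_\infty$.

By (\ref{svd}), (\ref{key}) and (\ref{normal}), $|f_m(A)|\leq C_3^m\|A\|_1^m$ on $M_\infty$. Hence each $f_m$ extends to a continuous polynomial on $\LL_1$, and $\sum_mf_m$ is holomorphic on a ball of $\LL_1$. By Lemma \ref{extend}, $s$ extends to $X_{\LL_1}$, and by density the extension is a lifting.
\qed

\begin{thm}
\label{split}
Every bundle on $X_{\LL_1}$ is isomorphic to $\OO(a_1)\oplus\dots\oplus\OO(a_r)$, where $(a_1,\dots,a_r)$ is its type. The trace class is the only ideal $J$ such that every bundle on $X_J$ is a sum of line bundles.
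\end{thm}

\proof
On $X_{\LL_1}$ the quotient $E^k/E^{k+1}$ of Theorem \ref{filt} is a sum of copies of $\OO(k)$. Arguing by descending induction, assume that $E^{k+1}$ is a sum of bundles $\OO(a)$ with $a>k$. The class of the extension $E^k$ lies in a sum of groups $H^1(X_{\LL_1},\OO(a-k))$, which vanish by Proposition \ref{vanish}. This proves the first statement. The second one follows from Corollary \ref{irr}.
\qed

\section{Cohomology of the determinant bundle}

For the other ideals the filtration of Theorem \ref{filt} need not split, even when its quotients are powers of the determinant bundle.

\begin{thm}
\label{h1}
The group $H^1(X_J,\OO(k))$ vanishes if and only if $k<0$ or $J=\LL_1$.
\end{thm}

The non-zero classes come from polynomials on the trace class.

\begin{lem}
\label{poly}
Let $k\geq0$, and assume that $H^1(X_J,\OO(k))=0$. For every continuous homogeneous polynomial $f$ of degree $k+1$ on $\LL_1$ there is a continuous homogeneous polynomial $p$ of the same degree on $J$ which agrees with $f$ on the operators of rank one. It can be chosen so that $\|p\|\leq C\|f\|$, where the norms are the suprema on the unit balls of $J$ and $\LL_1$, and $C$ does not depend on $f$.
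\end{lem}

\proof
On $U\cap U_\gamma$ set $R_\gamma=x_I-x_\gamma$ and $f_\gamma=f(R_\gamma)$. Since $R_\gamma=R_{\gamma'}+(x_{\gamma'}-x_\gamma)$, the difference $f_\gamma-f_{\gamma'}$ is a sum of multilinear expressions in $R_{\gamma'}$ and $x_{\gamma'}-x_\gamma$, each containing $R_{\gamma'}$ at most $k$ times. By Lemma \ref{charts}, $(f_\gamma-f_{\gamma'})e^k$ extends holomorphically to $U_\gamma\cap U_{\gamma'}$. These sections form a cocycle, so by assumption they equal $h_\gamma-h_{\gamma'}$, for some sections $h_\gamma$ of $\OO(k)$ over $U_\gamma$. Write $h_I=-Pe^k$, with $P$ an entire function on $J$. Since $f_I=0$, we have $(f_\gamma-P)e^k=h_\gamma$.

On $G_n\cap U_\gamma$ the map $x_\gamma$ takes values in a finite dimensional subspace of $M_\infty$, and $x_I=R_\gamma+x_\gamma$. So $(f-f_\gamma)e^k$ is holomorphic there, for the same reason as above. It follows that $(f-P)e^k$ extends from $M_n$ to a section over $G_n$. Hence $f-P$ has degree at most $k$ on the lines $\C\,u\otimes v\subset M_n$, and we can take for $p$ the part of degree $k+1$ of $P$.

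We have shown that restriction maps the Banach space of the homogeneous polynomials of degree $k+1$ on $J$ onto the corresponding space for $\LL_1$, modulo the closed subspace of the polynomials which vanish in rank one. The estimate follows from the open mapping theorem.
\qed

\paragraph{Proof of Theorem \ref{h1}.}
The group in question classifies the extensions $0\rightarrow\OO(k)\rightarrow E\rightarrow\OO\rightarrow0$. If $k<0$, the subbundle $E^0$ of Theorem \ref{filt} has rank one and is trivial on lines. On a line it cannot be contained in $\OO(k)$, so it is mapped isomorphically onto $\OO$, and the sequence splits. The case $k\geq0$, $J=\LL_1$ is Proposition \ref{vanish}.

Conversely, assume that the group vanishes for some $k\geq0$, and set $m=k+1$. In what follows, $C$ denotes various constants independent of $n$. For every $n$ there is a $2m$-linear form $Q$ on $\C^n$ with coefficients $\pm1$ and $\|Q\|\leq C\sqrt n$. This is the usual argument with random signs (see \cite{kah85}): at given unit vectors, $|Q|$ exceeds $t$ with probability at most $4\exp(-t^2/4)$, and up to a factor $2$ the norm can be tested on a fixed set of at most $C^n$ tuples of unit vectors.

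Divide the first $mn$ coordinates of $K$ into $m$ groups of $n$. Let $f(A)$ be the multilinear function of the diagonal blocks $A_{11},\dots,A_{mm}$ which has the value $Q(u_1,\dots,u_m,v_1,\dots,v_m)$ when $A_{ii}=u_i\otimes v_i$. Then $\|f\|\leq\|Q\|$, so Lemma \ref{poly} gives a polynomial $p$ with $\|p\|\leq C\sqrt n$. Take $u=\sum_iu_i$ and $v=\sum_iv_i$, with $u_i$ and $v_i$ supported in the $i$-th group. The terms of the identity $f(u\otimes v)=p(u\otimes v)$ which are linear in each $u_i$ and each $v_i$ give
\[
Q(u_1,\dots,u_m,v_1,\dots,v_m)=m!\sum_{\theta\in\mathfrak{S}_m}\hat p\bigl(u_1\otimes v_{\theta(1)},\dots,u_m\otimes v_{\theta(m)}\bigr).
\]
Evaluate this on basis vectors, multiply by the corresponding coefficient of $Q$, and add. The left-hand side gives $n^{2m}$. On the right, for each $\theta$ we first add over $u_1$ and $v_{\theta(1)}$. The first argument of $\hat p$ becomes an $n\times n$ matrix of operator norm at most $\|Q\|$, hence of $J$-norm at most $\|Q\|\,\nu(n)$. The other arguments have norm one. Therefore
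\[
n^{2m}\leq C\,n^{2m-2}\,\|p\|\,\|Q\|\,\nu(n)\leq C\,n^{2m-1}\nu(n).
\]
So $\nu(n)/n$ is bounded away from zero, and $J=\LL_1$ by Lemma \ref{nu}.
\qed

\section{The Hilbert Grassmannian}

Let $\Gr_{\infty,\infty}(H)$ be the complex manifold of all the closed subspaces of infinite dimension and codimension. As a consequence of Kuiper's theorem \cite{kui65}, it is contractible (see \cite[section 2]{am}). For $Z\in\Gr_{\infty,\infty}(H)$ we denote by $U_Z$ the chart consisting of the closed complements of $Z$.

\begin{thm}
\label{kuiper}
Every holomorphic vector bundle $E$ of finite rank on $\Gr_{\infty,\infty}(H)$ is holomorphically trivial.
\end{thm}

Operators of rank one no longer span a dense subspace of the tangent space, so we need other rational curves.

\paragraph{Thick lines.}
An isomorphism $H\cong N\oplus(\C^n\otimes K)\oplus N'$, with $N$ and $N'$ infinite dimensional, embeds the Grassmannians of $\C^n$ into $\Gr_{\infty,\infty}(H)$ by $Y\mapsto N\oplus(Y\otimes K)$. We call the images of $\PP^1$ and $\PP^2$ \emph{thick lines} and \emph{thick planes}. By splitting copies of $K$ off $N$ and $N'$, we can include them in chains as in Theorem \ref{dp}. Since the Chern classes of $E$ vanish, $E$ is trivial on them. So the fibers of $E$ at two points of a thick line are canonically identified, and we call this identification the \emph{transport} along the line. All the families of lines used below are locally of the form $g\ell$, with $\ell$ fixed and $g\in\GL(H)$ holomorphic in the parameters. By Proposition \ref{family}, the transport is then holomorphic as well.

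Call an operator \emph{thick} if its range is closed and its kernel, range and cokernel are infinite dimensional. If $V\in U_Z$ and $R\in\LL(V,Z)$ is thick, the graphs of the operators $tR$ form a thick line, whose point at infinity is $\ker R\oplus\ran R$. Thick operators span $\LL(V,Z)$: after dividing $V$ and $Z$ into two infinite dimensional halves, each of the four blocks of an operator is a difference of two isomorphisms. It follows that holomorphic functions on $\Gr_{\infty,\infty}(H)$ are constant.

Two points $V_1,V_2$ are \emph{adjacent} if $V_i=N\oplus K_i$ for a decomposition $H=N\oplus K_1\oplus K_2\oplus N'$ into closed infinite dimensional subspaces. The thick lines through them correspond to the isomorphisms $\phi:K_1\rightarrow K_2$, their points being $N\oplus\set{ax+b\phi x}{x\in K_1}$, for $[a:b]\in\PP^1$.

\begin{lem}
If $V_1$ and $V_2$ are adjacent, the transport $t(V_2,V_1):E_{V_1}\rightarrow E_{V_2}$ is the same for all the thick lines through them.
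\end{lem}

\proof
Split an infinite dimensional subspace $K_3$ off $N'$, leaving an infinite dimensional complement. Set $V_3=N\oplus K_3$, and identify each $K_i$ with $K$. Let $t_{ji}(\phi)$ be the transport from $V_i$ to $V_j$ along the line of $\phi\in\GL(K)$. The three lines involved in the identity
\[
t_{31}(\psi\phi)=t_{32}(\psi)\,t_{21}(\phi)
\]
lie in a thick plane, so the identity holds. Identify the three fibers with $\C^r$ in such a way that $t_{21}(I)=t_{32}(I)=I$. Then $t_{21}=t_{31}=t_{32}$ is a holomorphic homomorphism $\GL(K)\rightarrow\GL_r$. Since $\GL(K)$ is connected, it suffices to show that its differential vanishes.

Write $\LL(K)\cong M_n\otimes\LL(K)$, with $n>\max(r,2)$ and matrix units $\varepsilon_{ij}$. The kernel of the differential is a Lie ideal, and it contains $\mathfrak{sl}_n\otimes I$ because $n>r$. So it contains $\varepsilon_{ij}\otimes a=[\varepsilon_{il}\otimes I,\varepsilon_{lj}\otimes a]$ for distinct $i,j,l$, then $\varepsilon_{ii}\otimes ab-\varepsilon_{jj}\otimes ba$, and then $\varepsilon_{ii}\otimes[a,b]$. Every operator on $K$ is a sum of two commutators \cite{hal54}, so the kernel is the whole algebra.
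\qed

\paragraph{Proof of Theorem \ref{kuiper}.}
Let $V\in U_Z$. If $N\in\Gr_{\infty,\infty}(V)$ and $N'\in\Gr_{\infty,\infty}(Z)$, then $N\oplus N'$ is adjacent to both $V$ and $Z$. Set
\[
\Psi_Z(V)=t(Z,N\oplus N')\,t(N\oplus N',V):E_V\rightarrow E_Z .
\]
This is a holomorphic function of $N$ and of $N'$, so it depends on neither. Thus $\Psi_Z$ is a holomorphic trivialization of $E$ over $U_Z$. If $R\in\LL(V,Z)$ is thick, the choice $N=\ker R$, $N'=\ran R$ shows that $\Psi_Z$ is invariant under the transport along the line of $R$.

We claim that $\Psi_{Z'}\Psi_Z^{-1}$ is locally constant on $U_Z\cap U_{Z'}$. It is enough to check that its derivative at $V$ vanishes on every thick tangent vector $R\in\LL(V,H/V)$. By lifting $R$ to $Z$ and to $Z'$ we get two thick lines $\ell$ and $\ell'$, in general distinct, both tangent to $R$. Let $N=\ker R$, and let $V'\subset H$ be the inverse image of $\ran R$. Both lines lie in the submanifold
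\[
\Sigma=\set{W}{N\subset W\subset V',\ W/N\in\Gr_{\infty,\infty}(V'/N)} .
\]
Choose $K_3\in\Gr_{\infty,\infty}(V'^\perp)$. The point $V_*=N\oplus K_3$ is adjacent to every point of $\Sigma$, so $\Psi=t(V_*,\cdot)$ is a holomorphic trivialization of $E|_\Sigma$. Each of the two lines lies in a thick plane through $V_*$, so $\Psi$ is invariant under the transport along both. Hence $\Psi_Z\Psi^{-1}$ is constant on $\ell\cap U_Z$, and $\Psi_{Z'}\Psi^{-1}$ is constant on $\ell'\cap U_{Z'}$. Both have derivative zero in the direction $R$, which proves the claim.

Therefore $E$ has locally constant transition functions. Its base is simply connected, so it is trivial.
\qed

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{0}

\section{Appendix - Sections depending on a parameter}

For a finite dimensional parameter space the next statement is a classical result of Kodaira and Spencer. We include a proof which works for Banach parameters.

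\begin{prop}
\label{family}
Let $\Lambda$ be a complex Banach manifold, $Y$ a compact complex manifold, and $F$ a bundle on $\Lambda\times Y$ such that the dimension of $H^0(Y,F_z)$ does not depend on $z\in\Lambda$. Then every $z_0\in\Lambda$ has a neighborhood $\Lambda'$ such that there are sections of $F$ over $\Lambda'\times Y$ which restrict to a basis of $H^0(Y,F_z)$ for each $z\in\Lambda'$.
\end{prop}

\proof
Choose finite open coverings $Y_i''\Subset Y_i\Subset Y_i'$ of $Y$ and a neighborhood $\Lambda'$ of $z_0$ such that $F$ is trivial on each $\Lambda'\times Y_i'$, with transition matrices $g_{ij}$ bounded on $\Lambda'\times(Y_i\cap Y_j)$. Denote by $\mathcal{A}$ the Hilbert spaces of square integrable holomorphic vector functions. The operator
\[
d_z:\bigoplus_i\mathcal{A}(Y_i)\rightarrow\bigoplus_{i,j}\mathcal{A}(Y_i\cap Y_j),\qquad(s_i)\mapsto\bigl(s_i-g_{ij}(z,\cdot)s_j\bigr),
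\]
is holomorphic in $z$, and its kernel is $H^0(Y,F_z)$. Since the sets $Y_j''$ cover $Y$,
\[
\|s\|\leq C\Bigl(\|d_{z_0}s\|+\sum_j\|s_j\|_{L^2(Y_j'')}\Bigr).
\]
The restriction maps to $Y_j''$ are compact, so $d_{z_0}$ has closed range. Let $P$ be the orthogonal projection onto this range. For $z$ near $z_0$ the operator $Pd_z$ is surjective, so its kernel has constant dimension and a holomorphic basis. This kernel contains $\ker d_z$, with equality at $z_0$. By our assumption on the dimensions, equality holds for all $z$ near $z_0$.
\qed

\section{Appendix - An inequality for the symmetric group}
\label{symm}

Fix $k\geq1$. For a partition $\lambda$ of $m$, let $\lambda_1$ be its largest part, $d_\lambda$ the dimension of the corresponding irreducible representation of $\mathfrak{S}_m$, and $\pi_\lambda\in\C[\mathfrak{S}_m]$ the corresponding central idempotent. Set
\[
\Pi_m=\sum_{\lambda_1\leq k}\pi_\lambda .
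\]
For a subset $I\subset\{1,\dots,m\}$ with $k+1$ elements, let $\sigma_I$ be the average of the permutations of $I$. By the branching rule, $\sigma_I$ vanishes in the representation $\lambda$ if and only if $\lambda_1\leq k$ (see \cite{fh91} for the representation theory used here). So a vector which is annihilated by every $\sigma_I$ is fixed by $\Pi_m$. We need a quantitative form of this fact for arbitrary norms, with a loss which is only exponential in $m$. Estimating each $\pi_\lambda$ separately would give a factorial loss.

\begin{prop}
\label{ineq}
Let $m>k$, and let $\mathfrak{S}_m$ act on a complex normed space by linear isometries. Then every vector $\varphi$ satisfies
\[
\|\varphi-\Pi_m\varphi\|\leq(12k^3)^m\max_I\|\sigma_I\varphi\| .
\]
\end{prop}

\proof
Set $C=12k^3$ and $\delta=\max_I\|\sigma_I\varphi\|$. An element of the group algebra acts with norm at most the sum of the absolute values of its coefficients. For $\pi_\lambda$ this sum is at most $d_\lambda$, by the Cauchy--Schwarz inequality and the orthonormality of characters. If $\lambda_1\leq l$, the transpose of $\lambda$ occurs in $(\C^l)^{\otimes m}$, so
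\begin{equation}
\label{dims}
\sum_{\lambda_1\leq l}d_\lambda\leq l^m .
\end{equation}
In particular, $\Pi_m$ has norm at most $k^m$.

The element $\sum_I\sigma_I$ is central, so it acts as a scalar $z_\lambda$ in the representation $\lambda$. If $\lambda_1>k$, each of the $\binom{m}{k+1}$ idempotents $\sigma_I$ has trace at least one there, whence $z_\lambda\geq\binom{m}{k+1}/d_\lambda$. From $\pi_\lambda\varphi=z_\lambda^{-1}\pi_\lambda\sum_I\sigma_I\varphi$ we get $\|\pi_\lambda\varphi\|\leq d_\lambda^2\,\delta$. By (\ref{dims}),
\begin{equation}
\label{middle}
\sum_{k<\lambda_1\leq2k}\|\pi_\lambda\varphi\|\leq(2k)^{2m}\delta .
\end{equation}

We avoid the partitions with $\lambda_1>2k$ by an induction on $m$. Write $m=a+b$ with $a,b\geq1$, and let $P$ and $Q$ be the elements $\Pi_a$ and $\Pi_b$ of the two factors of $\mathfrak{S}_a\times\mathfrak{S}_b\subset\mathfrak{S}_m$. By the Littlewood--Richardson rule, if the pair of partitions $(\alpha,\beta)$ occurs in the restriction of $\lambda$, then $\max(\alpha_1,\beta_1)\leq\lambda_1\leq\alpha_1+\beta_1$. Hence $PQ\pi_\lambda=\pi_\lambda$ for $\lambda_1\leq k$, and $PQ\pi_\lambda=0$ for $\lambda_1>2k$. Therefore
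\[
1-\Pi_m=(1-P)+P(1-Q)+PQ\sum_{k<\lambda_1\leq2k}\pi_\lambda .
\]
We have $\|(1-P)\varphi\|\leq C^a\delta$, by induction if $a>k$, and because $P=1$ otherwise. Likewise $\|(1-Q)\varphi\|\leq C^b\delta$. Together with (\ref{middle}), this gives
\[
\|\varphi-\Pi_m\varphi\|\leq\bigl(C^a+k^aC^b+k^m(2k)^{2m}\bigr)\,\delta ,
\]
and each of the three terms in the parenthesis is at most $C^m/3$.
\qed

\end{document}
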